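\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\primes}{primes}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CMG}{\mathsf{CM_G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lra}{\leftrightarrow}

\numberwithin{equation}{section}

\begin{document}

\title[Residuated lattices of height three]{Residuated lattices of height three:\\
an equational approach to their varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatos and Zhuang determined the residuated lattices of height $3$ and obtained continuum-many varieties from them, by describing the subvariety lattice of the variety $\CMG$ generated by abelian groups with two added bounds.
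We give a short proof of this description that uses neither ultraproducts nor J\'onsson's Lemma.
It rests on one substitution and one family of equations, and it also yields a relative equational basis for every subvariety and the finite embeddability property for $\CMG$.
A brief proof of the structure theorem for height $3$ is included.
\end{abstract}

\maketitle

\section{Introduction}

Residuated lattices are the algebraic models of substructural logics, and their varieties correspond to axiomatic extensions of these logics; the standard reference is \cite{GJKO}.
A simple way to produce one is to order an abelian group $G$ as an antichain and adjoin a least and a greatest element.
We write $\m M_G$ for the result and $\CMG$ for the variety generated by all these algebras.
They have been used to study interpolation by Fussner and Santschi \cite{FS} and, with additional constants, to study extensions of linear logic by Aglian\`o and Nedeljkovic \cite{AN}.

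Galatos and Zhuang \cite{GZ} found all residuated lattices of height $3$ and proved that the subvariety lattice of $\CMG$ is isomorphic to the lattice of $\Z$-closed downsets of an explicit countable poset $\m P$ \cite[Theorem~4.2]{GZ}.
In particular, it has size continuum.
Their proof, the only one we know of, starts from an axiomatization by iterated conjugates and from J\'onsson's Lemma.
It passes from subvarieties to positive universal classes of residuated lattices, then to universal classes of abelian groups, to their finitely generated members, and finally to the members of rank at most one.
Separate ultraproduct arguments are used to pass to groups, to reduce the rank, to verify $\Z$-closure and to realize each $\Z$-closed downset.
Our purpose is to prove the same theorem (Theorem~\ref{t:main}) directly, with no intermediate lattice and no model theory.

Section~\ref{s:MX} treats residuated lattices of height $3$.
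We use the decomposition of \cite{GZ} and read off both directions of the structure theorem from a single criterion.
The later sections need only the definition of $\m M_G$ from there.

Section~\ref{s:eq} contains three lemmas.
The first identifies the subdirectly irreducible members of $\CMG$.
The second shows that, for a finite group $F$, a counterexample to an equation can be moved from $\Z^r\times F$ to any abelian group that contains $F$ and an element of large enough order.
The third gives equations that detect such groups.
The techniques behind them are familiar.
Encoding a disjunction as a join of elements below $1$ is the method of Galatos \cite{Gal}, and the separating equations are diagram formulas in the manner of Jankov \cite{Jan}.
The second lemma is Kronecker's substitution, an instance of what group theorists call discrimination; see \cite{MRT,DMRT} for work on universal classes of abelian groups from that point of view.

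In Section~\ref{s:main} we deduce the theorem.
The saving comes from the second lemma, which gives both the reduction of rank and $\Z$-closure, and from the third, which realizes all $\Z$-closed downsets.
In Section~\ref{s:FEP} we observe that the second lemma also gives the finite embeddability property.
We do not revisit the other parts of \cite{GZ}, which concern varieties larger than $\CMG$, proof theory and further constructions.

\medskip

We now fix terminology.
An algebra $(R,\wedge,\vee,\cdot,\backslash,/,1)$ is a \emph{residuated lattice} if it has a lattice reduct and a monoid reduct, and the conditions $xy\le z$, $y\le x\backslash z$ and $x\le z/y$ are equivalent.
The divisions are determined by the order and the multiplication; when the latter is commutative we write $x\to y$ for $x\backslash y=y/x$.
Multiplication distributes over all existing joins, and conversely a monoid on a complete lattice with this property expands to a residuated lattice \cite[Corollary~3.12]{GJKO}.
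In particular, a least element $\bot$ is a zero for multiplication, and then $\bot\backslash\bot$ is a greatest element.
Bounds are not part of the language, and an inequality $s\le t$ is regarded as the equation $s\wedge t=s$.

Beyond this we use only Birkhoff's theorems (varieties are equational classes, and every algebra is a subdirect product of subdirectly irreducible quotients; see \cite{BS}) and the decomposition of finitely generated abelian groups into cyclic groups.

\section{Residuated lattices on $\m M_X$}\label{s:MX}

\subsection{The structure theorem}

For a set $X$, let $\m M_X$ be the lattice obtained from the antichain $X$ by adjoining bounds $\bot$ and $\top$.
Any two distinct elements other than $\bot$ have join $\top$.
Hence a monoid on $\m M_X$ expands to a residuated lattice iff $\bot$ is a zero and
\begin{equation}\label{e:crit}
xy\vee xz=x\top,\qquad yx\vee zx=\top x
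\qquad\text{for all $x$ and all distinct $y,z\ne\bot$.}
\end{equation}
(The case $z=\top$ gives $xy\le x\top$ and $yx\le\top x$, so \eqref{e:crit} accounts for arbitrary joins.)

Let $\m A$ be a monoid with zero $\top$ that is \emph{$\top$-cancellative}: each of $xy=xz\ne\top$ and $yx=zx\ne\top$ implies $y=z$.
Let $\m B$ be a semigroup with zero $\bot$, disjoint from $\m A$, of one of the four forms
\begin{equation}\label{e:four}
\begin{gathered}
\{\bot\};\qquad \{\bot,b\}\text{ with }b^2=b;\qquad \{\bot,b\}\text{ with }b^2=\bot;\\
\{\bot,b,c\}\text{ with }b^2=b,\ c^2=c,\ bc=cb=\bot.
\end{gathered}
\end{equation}
We form $\m R_{\m A,\m B}$ by ordering $A\cup B$ as a lattice $\m M_X$ with bounds $\bot,\top$, and extending the two multiplications by $ab=ba=b$ for $a\in A$ and $b\in B$.

\begin{theorem}[{\cite[Corollary~2.3]{GZ}}]\label{t:structure}
The residuated lattices whose lattice reduct is some $\m M_X$ are exactly the expansions of the algebras $\m R_{\m A,\m B}$.
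\end{theorem}

\begin{proof}
The algebra $\m R_{\m A,\m B}$ is a monoid with zero $\bot$, because a product with a factor in $B$, however bracketed, is the product of its factors from $B$.
By symmetry it suffices to check the first equation of \eqref{e:crit}, for $x\neq\bot$.
If $x\in A$, multiplication by $x$ fixes $B$ pointwise and maps $A$ into $A$.
So $xy$ and $xz$ differ from $\bot$ and are either distinct or both $\top$; their join is $\top=x\top$.
If $x\in B$, then $xu\in\{x,\bot\}$ for all $u$, and $xu=\bot$ for at most one $u\ne\bot$.
So the join is $x=x\top$.

Conversely, let $\m R$ be a residuated lattice on $\m M_X$; note that $1\ne\bot$.
The element $\top$ commutes with every $x$, since for $x\notin\{\bot,1\}$ we have $\top=1\vee x$ and so $x\top=x\vee x^2=\top x$.
As $x\le x\top$ and $\bot\top=\bot$, the set $R$ is the disjoint union of
\[
A=\{x: x\top=\top\}\quad\text{and}\quad B=\{x\ne\top: x\top=x\}.
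\]
The set $A$ is a submonoid with zero $\top$, and it is $\top$-cancellative by \eqref{e:crit}.
For $a\in A$ and $b\in B$ we have $ab=a\top b=\top b=b$, and likewise $ba=b$.
For $b,c\in B$ we have $bc\le b\top\wedge\top c=b\wedge c$, so $b^2\in\{b,\bot\}$, and $bc=\bot$ if $b\ne c$.
By \eqref{e:crit}, for $b\in B\setminus\{\bot\}$ at most one $u\ne\bot$ satisfies $bu=\bot$.
Hence $B\setminus\{\bot\}$ has at most two elements, and if it has two then both are idempotent.
This leaves the list \eqref{e:four}.
\end{proof}

\subsection{The algebras $\m M_G$}

From now on, \emph{group} means abelian group, written multiplicatively except for $\Z^r$ and $\Z_n$.
The letter $F$ always denotes a finite group, and ``$H$ contains $F$'' means that $F$ embeds in $H$.

For a group $G$, the commutative residuated lattice $\m M_G$ is the case $A=G\cup\{\top\}$, $B=\{\bot\}$ of the construction.
Thus $\bot x=\bot$ for all $x$, and $\top x=\top$ for $x\ne\bot$.
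Its implication is
\begin{equation}\label{e:imp}
x\to y=\begin{cases}
x^{-1}y&\text{if }x,y\in G,\\
\top&\text{if }x=\bot\text{ or }y=\top,\\
\bot&\text{otherwise.}
\end{cases}
\end{equation}
The invertible elements of $\m M_G$ are those of $G$.
A group homomorphism $G\to H$, extended so as to fix $\bot$ and $\top$, preserves $1$, $\cdot$ and $\to$.
It also preserves the meet and join of any two elements, unless they are distinct and have the same image.
In particular, $\m M_G$ embeds in $\m M_H$ whenever $G$ embeds in $H$.

\section{Equations in $\CMG$}\label{s:eq}

We abbreviate $x^-=x\wedge1$ and $x\lra y=(x\to y)\wedge(y\to x)\wedge 1$.
In $\m M_G$ these terms take only the values $1$ and $\bot$: we have $x^-=1$ iff $1\le x$, and $x\lra y=1$ iff $x=y$.

\subsection{Subdirectly irreducible algebras}

\begin{lemma}\label{l:SI}
Every subdirectly irreducible algebra $\m R\in\CMG$ is isomorphic to some $\m M_G$.
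\end{lemma}

\begin{proof}
The following equations, where $\circ$ is any of $\wedge,\vee,\cdot,\to$, hold in every $\m M_G$ and hence in $\m R$:
\begin{gather}
z^-z^-=z^-,\qquad z^-(x\circ y)=z^-\bigl((z^-x)\circ(z^-y)\bigr),\label{e:1}\\
x^-\vee(x^-\to y)^-=1,\label{e:2}\\
\bigl(x(x\to1)\bigr)^-\vee(x\to y)^-\vee(z\to x)^-=1,\label{e:3}\\
(x\to1)\to1=x.\label{e:4}
\end{gather}
For the first two lines use $z^-,x^-\in\{1,\bot\}$; for the last two consider the cases $x\in G$, $x=\bot$ and $x=\top$.

By \eqref{e:1}, for each $e\le1$ in $\m R$ the relation $\theta_e=\{(x,y):ex=ey\}$ is a congruence containing $(e,1)$.
If $e\vee f=1$, then $x=ex\vee fx$ for all $x$, so $\theta_e\cap\theta_f$ is the identity relation.
By subdirect irreducibility so is $\theta_e$ or $\theta_f$, whence $e=1$ or $f=1$.
Therefore, in each instance of \eqref{e:2} or \eqref{e:3} in $\m R$, one of the joinands equals $1$.

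There is an element below $1$ and distinct from it: otherwise $1\le x$ and $1\le x\to1$ for all $x$, and $\m R$ would be trivial.
By \eqref{e:2} any such element is below every $y$.
So $\m R$ has a least element $\bot$, the element $1$ is an atom, and $\top=\bot\to\bot$ is the greatest element.
Also $\top\ne1$, since otherwise \eqref{e:4} would give $x=\top$ for all $x$.

Let $G$ be the group of invertible elements of $\m R$.
Taking $y=\bot$ and $z=\top$ in \eqref{e:3}, and using $x(x\to1)\le1$, we get $R=G\cup\{\bot,\top\}$.
Multiplication by $g\in G$ is an order automorphism, so it fixes $\bot$ and $\top$, and $g=g1$ is an atom distinct from $\top$.
As $\bot$ is a zero and $\top\top=\top$, the order and multiplication of $\m R$ are those of $\m M_G$.
\end{proof}

\begin{remark}
Equations \eqref{e:1}--\eqref{e:4}, with $\backslash$ for $\to$, also hold in the algebras built in the same way from non-abelian groups.
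So the proof shows that $\CMG$ is the class of commutative members of the variety $\mathsf{M_G}$ generated by the algebras built from all groups.
Both descriptions of $\CMG$ appear in \cite{GZ}.
\end{remark}

\subsection{Moving a counterexample}

An \emph{embedding} of a subset $S$ of an algebra into another algebra is an injective map that preserves each operation whenever its arguments and value lie in $S$.
Infinite order counts as greater than every integer.

\begin{lemma}\label{l:move}
For every finite subset $S$ of $\m M_{\Z^r\times F}$ there is a positive integer $N$ such that $S$ embeds in $\m M_H$ whenever the group $H$ contains $F$ and has an element of order greater than $N$.
In particular, if an equation fails in $\m M_{\Z^r\times F}$ then, for a suitable $N$, it fails in all such $\m M_H$.
\end{lemma}

\begin{proof}
Let $K\subseteq\Z^r$ be the set of first components of the pairs in $S$.
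The homomorphism $\lambda\colon\Z^r\to\Z$ given by
\[
\lambda(k)=k_1+k_2t+\dots+k_rt^{r-1}
\]
is injective on $K$ for all but finitely many integers $t$, since a nonzero polynomial has finitely many roots.
Fix such a $t$, and choose $N\ge1$ with $N\ge|F|\cdot|\lambda(k)-\lambda(l)|$ for all $k,l\in K$.

Let $F$ be a subgroup of $H$ and let $h\in H$ have order greater than $N$.
Consider the homomorphism
\[
\varphi\colon\Z^r\times F\to H,\qquad\varphi(k,a)=h^{\lambda(k)}a.
\]
If two pairs $(k,a),(l,b)\in S$ have the same image, raising to the power $|F|$ gives $h^{|F|(\lambda(k)-\lambda(l))}=1$.
Hence $\lambda(k)=\lambda(l)$, so $k=l$ and then $a=b$.
Thus the extension of $\varphi$ that fixes the bounds is injective on $S$, and by the observations following \eqref{e:imp} it embeds $S$ in $\m M_H$.

For the last assertion, let $S$ consist of the values of all subterms of the equation under a falsifying assignment.
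\end{proof}

\subsection{Separating equations}

For a finite group $F$ and $n\ge1$, let $\varepsilon(F,n)$ be the following inequality in the variables $y$ and $x_a$, $a\in F$:
\[
\bigl(y(y\to1)\lra1\bigr)\wedge(x_1\lra1)\wedge\bigwedge_{a,b\in F}(x_ax_b\lra x_{ab})
\ \le\ (y^n\lra1)\vee\bigvee_{a\ne1}(x_a\lra1).
\]

\begin{lemma}\label{l:sep}
The equation $\varepsilon(F,n)$ fails in $\m M_H$ iff $H$ contains $F$ and has an element $h$ with $h^n\ne1$.
\end{lemma}

\begin{proof}
An assignment falsifies $\varepsilon(F,n)$ iff it gives the left side the value $1$ and the right side the value $\bot$.
The left side is $1$ iff $y\in H$ and $a\mapsto x_a$ is a monoid homomorphism on $F$.
The values of such a homomorphism are invertible, so they lie in $H$.
The right side is then $\bot$ iff $y^n\ne1$ and the homomorphism has trivial kernel.
\end{proof}

\section{The subvarieties of $\CMG$}\label{s:main}

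We recall the poset of \cite{GZ}.
Let $\m I$ be the lattice of non-increasing, eventually zero sequences of natural numbers.
The lattice $\m P=\m 2\times\m I^{\oplus\omega}$ consists of the sequences $a=(a_0;a_1;a_2;\dots)$ in which $a_0\in\{0,1\}$ and the entries $a_i=(a_{i,1},a_{i,2},\dots)$, $i\ge1$, lie in $\m I$ and are almost all zero.
Both orders are componentwise.
Let $\exp(a)$ be the largest number occurring in $a$, and $\primes(a)=\{i\ge1:a_i\ne0\}$.
For $T\subseteq P$ put $\exp(T)=\{\exp(a):a\in T\}$ and $\primes(T)=\bigcup_{a\in T}\primes(a)$.
A downset $D$ of $\m P$, possibly empty, is \emph{$\Z$-closed} if, for every $a\in P$,
\[
\exp(D\cap{\uparrow}a)\text{ or }\primes(D\cap{\uparrow}a)\text{ is unbounded}
\ \Longrightarrow\ a\vee(1;0;0;\dots)\in D.
\]
These downsets, ordered by inclusion, form the lattice $\mathcal O_\Z(\m P)$.

This is a notation for groups.
With $p_i$ the $i$-th prime, put
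\[
G_a=\Z^{a_0}\times\prod_{i,j\ge1}\Z_{p_i^{a_{i,j}}}.
\]
Up to isomorphism, each group of the form $F$ or $\Z\times F$ is $G_a$ for exactly one $a$.
If $a\le b$, then $G_a$ embeds in $G_b$ factor by factor.
The converse also holds.
Indeed, $a_0=1$ iff $G_a$ is infinite, and the $p_i^{k-1}$-th powers of order dividing $p_i$ in $G_a$ number $p_i^{d}$, where $d=|\{j:a_{i,j}\ge k\}|$; this count cannot decrease in a larger group.
We therefore identify $\m P$ with the set of groups $F$ and $\Z\times F$, ordered by embeddability.

In these terms, a downset $D$ is $\Z$-closed iff
\begin{equation}\tag{Z}\label{e:Z}
\parbox{0.8\textwidth}{for every $F$ with $\Z\times F\notin D$, there is $n\ge1$ such that all members of $D$ containing $F$ satisfy $x^n=1$.}
\end{equation}
To see this, note that the defining implication holds for every downset when $a_0=1$.
When $G_a=F$, it says that if $\Z\times F\notin D$, then $\exp$ and $\primes$ are bounded on the members of $D$ containing $F$.
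These members are then finite, as an infinite one would contain $\Z\times F$; and for a set of finite groups the two bounds amount to a common exponent.

\begin{theorem}[{\cite[Theorem~4.2]{GZ}}]\label{t:main}
The lattice of subvarieties of $\CMG$ is isomorphic to $\mathcal O_\Z(\m P)$.
Mutually inverse isomorphisms are given by
\[
\V\mapsto D_\V=\{G\in P:\m M_G\in\V\},\qquad
D\mapsto\V_D=\mathsf{HSP}\{\m M_G:G\in D\}.
\]
\end{theorem}

\begin{proof}
Both maps preserve inclusion, so it suffices to prove three claims.

\emph{(1) $D_\V$ is a $\Z$-closed downset.}
It is a downset because $\V$ is closed under subalgebras.
If $\Z\times F\notin D_\V$, some equation of $\V$ fails in $\m M_{\Z\times F}$.
By Lemma~\ref{l:move} there is $N$ such that no member of $D_\V$ containing $F$ has an element of order greater than $N$.
So \eqref{e:Z} holds with $n=N!$.

\emph{(2) $\V$ is generated by the algebras $\m M_G$ with $G\in D_\V$.}
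We show that an equation that fails in $\V$ fails in one of them.
It fails in a subdirectly irreducible member of $\V$, hence in some $\m M_G\in\V$ by Lemma~\ref{l:SI}.
A falsifying assignment involves finitely many elements, so after passing to a subgroup we may assume $G=\Z^r\times F$.
If $r=0$, then $G\in D_\V$.
If $r\ge1$, then $\Z\times F\in D_\V$, and the equation fails in $\m M_{\Z\times F}$ by Lemma~\ref{l:move}.

\emph{(3) If $D$ is a $\Z$-closed downset and $G\in P\setminus D$, then $\m M_G\notin\V_D$.}
If $D$ is empty, $\V_D$ is the trivial variety; so assume that $D$ contains the trivial group.
If $G=F$ is finite, then $F$ is nontrivial and no member of $D$ contains $F$; put $n=1$.
If $G=\Z\times F$, take $n$ from \eqref{e:Z}.
In both cases Lemma~\ref{l:sep} shows that $\varepsilon(F,n)$ holds in $\m M_H$ for every $H\in D$, and fails in $\m M_G$.
\end{proof}

\begin{corollary}
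Every nontrivial subvariety $\V$ of $\CMG$ is axiomatized, relative to $\CMG$, by the equations $\varepsilon(F,n)$ that it satisfies.
\end{corollary}

\begin{proof}
These equations define a subvariety $\mathcal W\supseteq\V$.
The proof of (3), applied to $D=D_\V$, gives $D_{\mathcal W}\subseteq D_\V$, so $\mathcal W=\V$.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.3]{GZ}}]
The variety $\mathcal W$ generated by the algebras $\m M_{\Z_p}$, $p$ prime, has exactly continuum-many subvarieties.
So do $\CMG$, $\mathsf{M_G}$ and the variety $\mathsf M$ generated by all residuated lattices on the lattices $\m M_X$.
\end{corollary}

\begin{proof}
The downset $D_{\mathcal W}$ contains every $\Z_p$, so it contains $\Z$ by \eqref{e:Z}.
For each set $Q$ of primes, the trivial group, $\Z$ and the groups $\Z_p$ with $p\in Q$ form a downset that satisfies \eqref{e:Z} and is contained in $D_{\mathcal W}$.
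By Theorem~\ref{t:main} these give continuum-many subvarieties of $\mathcal W$, and hence of the three larger varieties.
There are no more, as there are only countably many equations.
\end{proof}

\section{The finite embeddability property}\label{s:FEP}

A variety has the \emph{finite embeddability property} if every finite subset of one of its algebras embeds in a finite member of the variety.

\begin{corollary}[{\cite[Theorem~5.1]{GZ}}]
The variety $\CMG$ has the finite embeddability property.
\end{corollary}

\begin{proof}
Let $S$ be a finite subset of $\m R\in\CMG$.
By Lemma~\ref{l:SI}, $\m R$ embeds in a product of algebras $\m M_G$, and finitely many of the projections separate the elements of $S$.
The image of $S$ under each of these lies in a subalgebra of the form $\m M_{\Z^r\times F}$, so by Lemma~\ref{l:move} it embeds in a finite algebra $\m M_{\Z_{N+1}\times F}$.
Then $S$ embeds in the product of these finitely many finite algebras.
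\end{proof}

\end{document}
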